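# Almost every time delay reconstructs a chaotic flow from a given analytic observable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Embedding theorems for equally spaced delays require a generic observable or a generic system, so they do not apply to a prescribed measurement of a prescribed equation. We prove a reconstruction theorem in which only the time delay is generic. For every analytic flow in dimension $n$, every analytic observable and every compactly supported hyperbolic ergodic measure $\mu$, a vector of $\max(n,2\lfloor\dim_H\mu\rfloor)$ equally spaced samples almost surely determines the whole signal, for almost every delay. For singular measures in three dimensions, any number of samples greater than $\dim_H\mu$ suffices. For the Lorenz attractor observed through its first coordinate, the least such embedding dimension is exactly three. We also show that the dimension deviation function, which has been proposed for selecting the delay, vanishes at all but countably many delays.

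## 1. Introduction

An experiment on a chaotic system usually records one quantity, such as a temperature in a convection cell or the intensity of a laser. Forecasts and dimension estimates are then made from vectors of $m$ readings separated by a delay $\tau$. The experimenter can choose $m$ and $\tau$, but usually cannot alter the equations or the measured quantity.

Aniruddha and Khubchandani [1] proposed choosing $\tau$ at the first minimum of the variance of the pointwise dimension of the reconstruction. They supported this with a heuristic argument and with computations for the Lorenz and Mackey–Glass systems. By counting neighbours, they obtained $m=5$ for the first coordinate of the Lorenz system.

The available embedding theorems cannot confirm such a choice, because they allow a perturbation of the observable or of the dynamics. Here we keep both fixed. We prove that almost every delay is valid once $m$ reaches an explicit bound, and that for the Lorenz attractor the correct value of $m$ is three.

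## 2. The Method

Takens [2] showed that $2n+1$ delay coordinates generically embed an $n$-manifold. Schroer, Sauer, Ott and Yorke [3] suggested tolerating self-intersections of probability zero, and Barański, Gutman and Śpiewak [4] proved an embedding theorem in that sense. We adopt this almost sure point of view.

Let $X$ be a real-analytic vector field on an $n$-manifold $M$, with flow $\varphi_t$ defined for all $t\in\mathbb R$. Let $h:M\to\mathbb R$ be analytic, and let $\mu$ be an ergodic invariant probability measure with compact support. The signal and the delay vector of a state $x$ are

$$s_x(T)=h(\varphi_Tx),\qquad \Phi_{m,\tau}(x)=\big(s_x(0),s_x(\tau),\dots,s_x((m-1)\tau)\big).$$

We call $(m,\tau)$ **faithful** if there is a set of full measure on which $\Phi_{m,\tau}(x)=\Phi_{m,\tau}(x')$ implies $s_x\equiv s_{x'}$. States with the same signal cannot be separated by any method. If signals separate states, faithfulness means that $\Phi_{m,\tau}$ is injective on a set of full measure.

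The measure is **hyperbolic** if the flow direction is the only direction with zero Lyapunov exponent. Let $d$ be the largest integer such that every set of full measure has positive Hausdorff measure $\mathcal H^d$. Then $d\le\dim_H\mu\le n$.

**Theorem 1.** *The pair $(m,\tau)$ is faithful for Lebesgue almost every $\tau>0$ in each of the following cases:*

- *(a) $\mu$ is hyperbolic and $m\ge\max(n,2d)$;*
- *(b) $\mu$ is hyperbolic, $d=2$ and $m\ge\max(n,3)$;*
- *(c) $d\le1$ and $m\ge2$.*

The lower and upper pointwise dimensions of a measure $\lambda$ at $y$ are the lower and upper limits of $\log\lambda(B_\epsilon(y))/\log\epsilon$ as $\epsilon\to0$. For infinite data, the dimension deviation function $f(\tau)$ of [1] is the variance of the pointwise dimension of $(\Phi_{m,\tau})_*\mu$.

**Theorem 2.** *There is a countable set $\mathcal E$ such that, for $m\ge n$ and $\tau\notin\mathcal E$, the lower and upper pointwise dimensions of $(\Phi_{m,\tau})_*\mu$ are almost everywhere constant and do not depend on $(m,\tau)$. In particular $f(\tau)=0$. If $v\mapsto\partial_vs_x$ is injective on $T_xM$ for almost every $x$, these dimensions equal those of $\mu$.*

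The idea behind Theorem 1 is that a self-intersection persisting over an interval of delays can be differentiated with respect to the delay. The resulting equations force some perturbation transverse to the flow to grow at most polynomially. This contradicts hyperbolicity.

Both theorems are trivial if almost every signal is constant, so we exclude that case. A set of full measure then contains almost all of some nonconstant orbit, and hence $d\ge1$.

### Four lemmas

The first lemma is a classical fact about Casorati determinants.

**Lemma 1.** *Let $F$ be an $r$-dimensional space of analytic functions on $\mathbb R$, not all vanishing at $0$. For $\tau$ outside a discrete set, no nonzero element of $F$ vanishes at all of $0,\tau,\dots,(r-1)\tau$.*

*Proof.* Choose a basis $F_i=T^{n_i}+O(T^{n_i+1})$ with $0=n_1<\dots<n_r$. Then

$$\det[F_i(j\tau)]=\tau^{\sum n_i}\big(\det[j^{n_i}]+O(\tau)\big).$$

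Expanding $\det[j^{n_i}]$ along $j=0$ leaves a generalized Vandermonde determinant with distinct positive nodes, which is nonzero. ∎

Let $Z$ be a vector field. Call a Borel set *$Z$-null* if every orbit of $Z$ spends zero time in it. Call a measure *smooth along $Z$* if it vanishes on all $Z$-null sets. This property passes to restrictions and to absolutely continuous measures. By invariance and Fubini's theorem, $\mu$ is smooth along $X$.

**Lemma 2.** *There are an analytic submanifold $N\subset M$, an analytic submersion $\pi$ of $N$ onto a ball $U\subset\mathbb R^k$ with $k\le n$, an analytic function $u$ on $U\times\mathbb R$, and an analytic vector field $A$ on $U$, with the following properties. Put $\nu=\pi_*(\mu|_N)$ and $u_v(T)=\partial_vu(p,T)$ for $v\in T_pU$.*

1. *$s_x=u(\pi x,\cdot)$ for $x\in N$, and $v\mapsto u_v$ is injective at every $p$.*
2. *The zero set of a nonzero analytic function on a connected open subset of $U$ is $\nu$-null.*
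3. *$u_A=\partial_Tu$, and $\nu$ is smooth along $A$.*
4. *The set $\bigcup_{q\in\mathbb Q}\varphi_qN$ has full measure.*

*Proof.* Take a connected embedded analytic submanifold $N$ of least dimension with $\mu(N)>0$. The zero set of a nonzero analytic function on a connected open subset of $N$ lies in countably many analytic hypersurfaces. Indeed, at each zero some partial derivative vanishes and has nonzero gradient. By minimality, such zero sets are $\mu$-null.

The rank of $v\mapsto\partial_vs_x$ on $T_xN$ therefore takes its maximal value $k$ almost everywhere. Pick a point of rank $k$ in the support of $\mu|_N$. Pick times $t_i$ such that $\pi(x)=(s_x(t_1),\dots,s_x(t_k))$ has rank $k$ there. Shrink $N$ so that $\pi$ is a submersion onto a ball, with connected fibres. By maximality of $k$, the signal is constant on each fibre. This defines $u$ and gives 1 and 2.

The field $X$ is tangent to $N$. Otherwise it would be non-tangent at almost every point, and a small piece of $N$ of positive measure would have uncountably many disjoint translates. So $X$ projects to the field with components $A_i(p)=\partial_Tu(p,t_i)$. Preimages of $A$-null sets are $X$-null, which gives 3.

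The union in 4 is invariant under rational times. By continuity of the flow on $L^2(\mu)$ it is almost invariant under all times, so it has full measure. ∎

The next lemma is in the spirit of decompositions of measures along curves [5].

**Lemma 3.** *Let a finite measure $\omega$ be smooth along analytic fields $Z_1,\dots,Z_r$ whose Lie algebra has constant rank $e\ge1$. Every Borel set $Q$ with $\omega(Q)>0$ meets some local leaf of the associated foliation in a set of positive $e$-dimensional volume.*

*Proof.* Work in a foliation box around a point $w_0$ of the support of $\omega|_Q$, and take $\epsilon$ small. By Krener's theorem [6], there are indices $i_1,\dots,i_e$ such that, for $w=w_0$, the map

$$(t_1,\dots,t_e)\mapsto \exp(t_eZ_{i_e})\cdots\exp(t_1Z_{i_1})w$$

has rank $e$ somewhere in $(-\epsilon,\epsilon)^e$. By continuity and analyticity, it has rank $e$ almost everywhere in this cube for every $w$ in a neighbourhood $O$ of $w_0$. Replace $\omega$ by its restriction to $Q\cap O$.

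Let $K_i$ average a measure over the flow of $Z_i$ for times in $(-\epsilon,\epsilon)$. We claim that $\omega\ll K_i\omega$. If $K_i\omega(Q')=0$, then for $\omega$-almost every point, the orbit segment centred there spends zero time in $Q'$. The points of $Q'$ with this property form a $Z_i$-null set, so $\omega(Q')=0$.

Each $K_i$ preserves the relation $\ll$, so $\omega\ll K_{i_e}\cdots K_{i_1}\omega$. The last measure is an average of absolutely continuous measures on leaves, and it gives $Q$ positive mass. ∎

Call a function $F$ *tempered* if, for some $K$, the set $\{T:|F(T)|>(1+|T|)^K\}$ has finite length.

**Lemma 4.** *Let $\mu$ be hyperbolic and let $\eta$ be an analytic one-form on $M$. For $v\in T_xM$ put $F_v(T)=\eta(D\varphi_Tv)$. For almost every $x$, every tempered $F_v$ is a constant multiple of $F_X$.*

*Proof.* Give $E_x=\{F_v:v\in T_xM\}$ the quotient norm. Translation by $T$ maps $E_x$ onto $E_{\varphi_Tx}$. This cocycle is the quotient of $D\varphi_T$ by an invariant measurable subbundle, so its Oseledets spaces are the images of those of $D\varphi_T$. Its space of exponent zero is therefore $\mathbb RF_X$. For any $F\in E_x$ outside this space, $\|F(T+\cdot)\|$ grows exponentially as $T\to+\infty$ or as $T\to-\infty$.

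Nonzero elements of $E_x$ have isolated zeros. By compactness of the unit sphere, there is a measurable $\delta(x)>0$ such that $|F|\ge\delta(x)\|F\|$ on at least half of $[0,1]$, for all $F\in E_x$. By Poincaré recurrence, $\delta(\varphi_jx)\ge\delta(x)/2$ for infinitely many integers $j$ of each sign. So if $F\notin\mathbb RF_X$, then $|F|$ is exponentially large on half of each of infinitely many intervals $[j,j+1]$. Such an $F$ is not tempered. ∎

We use Lemma 4 for two forms:

- For $\eta_1=dh$ we have $F_v=\partial_vs$ and $F_X=s'$.
- For $\eta_2=(Xh)\,d(Xh)-(X^2h)\,dh$ we have $F_v=s'\,\partial_vs'-s''\,\partial_vs$ and $F_X=0$.

### Proof of Theorem 2

For $q\in\mathbb Q$ put $u^q(p,T)=u(p,T+q)$. This is the signal of $\varphi_qx$ when $\pi x=p$. Let $J_q(p,\tau)$ be the Jacobian determinant of $p\mapsto(u^q(p,j\tau))_{0\le j<k}$.

The function $\partial_Tu^q(\cdot,0)$ is not identically zero. Otherwise, moving $p$ along $A$ would show that all signals are constant. Lemma 1 now gives $J_q\not\equiv0$. Hence the set $\mathcal E$ of delays for which some $J_q(\cdot,\tau)$ vanishes identically is countable.

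Let $\tau\notin\mathcal E$ and $m\ge n$. By Lemma 2, $\nu$-almost every point has a neighbourhood on which $p\mapsto(u^q(p,j\tau))_{j<m}$ is bi-Lipschitz. The image of $\nu$ restricted to this neighbourhood is dominated by $(\Phi_{m,\tau})_*\mu$. By the Lebesgue–Besicovitch theorem, measures $\lambda_1\ll\lambda_2$ have the same pointwise dimensions $\lambda_1$-almost everywhere.

So, for almost every $x\in N$ and every $q$, the dimensions of the reconstruction at $\Phi_{m,\tau}(\varphi_qx)$ equal those of $\nu$ at $\pi x$. They are thus independent of $(m,\tau)$ and invariant under rational times, hence constant by ergodicity. Under the last hypothesis of the theorem, $k=\dim N$ and $\pi$ is a local diffeomorphism. The dimensions of $\nu$ are then those of $\mu$. ∎

### Proof of Theorem 1(c)

This case is a parameter count of the kind used in [7, 8]. Take a $\sigma$-compact set $\Omega$ of full measure with $\mathcal H^2(\Omega)=0$. Call $(t_0,t_1)$ *bad for $x$* if some $y\in\Omega$ with $s_y\not\equiv s_x$ satisfies $s_y(t_i)=s_x(t_i)$ for $i=0,1$.

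Each such $t_i$ is a simple zero of $s_y-s_x$ or of one of its derivatives. By the implicit function theorem, the bad pairs lie in countably many locally Lipschitz images of subsets of $\Omega$. They therefore have zero area.

The set of bad triples $(x,t_0,t_1)$ is $\sigma$-compact. By Fubini's theorem, for almost every $\tau$ there is a $t_0$ such that $(t_0,t_0+\tau)$ is bad only for a null set of $x$. Remove that set from $\Omega$ and apply $\varphi_{t_0}$. ∎

### Proof of Theorem 1(a) and (b)

In view of (c), we may assume $d\ge2$, so that $m\ge3$.

**Step 1. Reduction to persistent self-intersections.** Fix $q,q'\in\mathbb Q$. Consider the triples $(p,p',\tau)$ with $J_q(p,\tau)J_{q'}(p',\tau)\ne0$ for which the first $k$ samples of $u^q(p,\cdot)$ and $u^{q'}(p',\cdot)$ agree. They are covered by countably many analytic graphs $p'=g(p,\tau)$ over boxes $B\times I$. We choose the boxes so that $\bar I\subset(0,\infty)$ is compact, $J_q\ne0$, and $\hat g(p,\tau)=(g(p,\tau),\tau)$ is a diffeomorphism onto its image.

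On such a graph, the delay vectors agree when

$$u^q(p,j\tau)=u^{q'}(g(p,\tau),j\tau),\qquad 0\le j<m.\tag{1}$$

If (1) is not an identity, then for all but countably many $\tau$ it holds only on a $\nu$-null set. If the two signals coincide on the whole graph, the graph does not affect faithfulness. Call the remaining graphs *persistent*.

For a persistent graph, let $\omega=\nu\times\mathrm{Leb}$ on $B\times I$, and let $\omega'$ be the pullback of $\nu\times\mathrm{Leb}$ by $\hat g$. It suffices to prove

$$\omega\perp\omega'.\tag{2}$$

Indeed, by (2) and Fubini's theorem, for almost every $\tau$ there is a $\nu$-null set containing at least one member of every pair $(p,g(p,\tau))$. Delete from $U$ all the null sets just described, and the zeros of every $J_q(\cdot,\tau)$. Call the remainder $U_\tau$. Then $\bigcup_q\varphi_q\pi^{-1}U_\tau$ is the required set of full measure.

From now on, suppose that (2) fails for some persistent graph, and write $u$ for $u^q$.

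**Step 2. Differentiating in the delay.** Define

$$V=A-(D_pg)^{-1}(A\circ g),\qquad W=(D_pg)^{-1}\partial_\tau g.$$

Differentiate (1) in $\tau$, and use its derivative in $p$ to express the right side through $u$. This gives $ju_A(j\tau)=ju_{A-V}(j\tau)+u_W(j\tau)$, that is,

$$j\,u_V(j\tau)=u_W(j\tau),\qquad 0\le j<m.\tag{3}$$

The field $V$ is not identically zero. Otherwise (3) and $J_q\ne0$ would give $W\equiv0$, so $g$ would not depend on $\tau$. Then (1) with $j=1$ would make the two signals agree on $I$, and hence everywhere.

The pullbacks of $A$ and $\partial_\tau$ by $\hat g$ are the commuting fields

$$A'=A-V,\qquad B'=\partial_\tau-W.$$

Since (2) fails, there is a Borel set $P$ with $\omega(P)>0$ and $\omega|_P\ll\omega'$. The measure $\omega|_P$ is smooth along all four fields $A,\partial_\tau,A',B'$. Let $\ell+1$ be the maximal rank of their Lie algebra.

Proper analytic subsets of $B\times I$ are $\omega$-null. After shrinking the box, we may therefore assume that this rank is constant and that $V,A,A'$ vanish nowhere. The distribution spanned by the Lie algebra is involutive and contains $\partial_\tau$. It thus has the form $\mathcal D\oplus\mathbb R\partial_\tau$, where $\mathcal D$ is an integrable distribution of rank $\ell$ on $B$. It does not depend on $\tau$, and it contains $A$, $V$ and $W$.

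Choose a $\sigma$-compact set $\Omega\subset\operatorname{supp}\mu$ of full measure with $\mathcal H^{d+1}(\Omega)=0$, on which Lemma 4 holds for $\eta_1$ and $\eta_2$. Call the points of $\pi(N\cap\varphi_{-q}\Omega)$ *good*. They have full $\nu$-measure, so we may assume that $p$ is good whenever $(p,\tau)\in P$. At a good point, Lemma 4 applies to the variations $u_v$, and

$$|\partial_Tu(p,T)|\le C:=\max_{\operatorname{supp}\mu}|Xh|\qquad\text{for all }T.\tag{4}$$

By Lemma 3, the good points have positive $\ell$-dimensional volume in some local leaf $L$ of $\mathcal D$. They also form an $\mathcal H^{d+1}$-null set, so $\ell\le d$. Under hypothesis (a) or (b), it follows that either $m\ge2\ell$, or $\ell=2$ and $m=3$.

**Step 3. The case $m\ge2\ell$.** Let $\mathcal F_p=\{u_v:v\in\mathcal D_p\}$. The function $Tu_V(T)-\tau u_W(T)$ lies in $\mathcal F_p+T\mathcal F_p$. This space has dimension at most $2\ell\le m$ and does not depend on $\tau$. It contains $u_A$, and $u_A(0)\ne0$ for a dense set of $p$. By (3) and Lemma 1,

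$$Tu_V(T)=\tau u_W(T)\qquad\text{for all }T\tag{5}$$

on a dense set of $(p,\tau)$. By continuity, (5) holds on the whole box.

Apply Lemma 3 to $A'$ and $B'$ alone. We obtain a surface $(p(t,\tau),\tau)$, parametrized by a bounded rectangle, with $\partial_tp=A-V$ and $\partial_\tau p=-W$. It meets $P$ in a parameter set $P_0$ of positive area. Put $y(t,\tau,T)=u(p(t,\tau),T-t)$. Then

$$\partial_ty=-u_V(T-t),\qquad \partial_\tau y=-u_W(T-t).$$

By (5), $\tau\,\partial_\tau y=(T-t)\,\partial_ty$. For fixed $T$, this says that $y$ is constant on the lines where $\lambda=(T-t)/\tau$ is constant. Hence $y=Y(T,\lambda)$ for an analytic function $Y$, and

$$Y_\lambda=\tau\,u_V(T-t),\qquad \partial_Ty=Y_T(T,\lambda)+\frac{Y_\lambda(T,\lambda)}{\tau}.$$

Fix $T$ and $\lambda$. By (4), the values of $1/\tau$ with $(T-\lambda\tau,\tau)\in P_0$ lie in an interval of length $2C/|Y_\lambda|$. Moreover, $\lambda$ ranges over an interval of length $O(1+|T|)$, and $dt\,d\tau=\tau\,d\lambda\,d\tau$. Consequently

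$$\operatorname{area}\{(t,\tau)\in P_0:|Y_\lambda|>(1+|T|)^3\}=O\big((1+|T|)^{-2}\big).$$

Integrating in $T$ shows that $u_V$ is tempered at almost every point of $P_0$. By (5), so is $u_W$. By Lemma 4 for $\eta_1$, both are constant multiples of $u_A$. Then (5) forces $u_V=0$, contradicting $V\ne0$.

**Step 4. The case $\ell=2$, $m=3$: an equation on the leaf.** Consider the functions $s=u(p,0)$ and $a=\partial_Tu(p,0)$ on $L$. Along an orbit of $A$, their Jacobian is, up to a nonzero factor, the Wronskian of two independent analytic functions. So it does not vanish identically. Shrink $L$ to a rectangle in the coordinates $(s,a)$ on which $a\ne0$ and the good points still have positive area. On $L$ we have

$$A=a\,\partial_s+G(s,a)\,\partial_a,\qquad u=s+aT+\tfrac12GT^2+O(T^3)$$

for an analytic function $G$. We claim that

$$G_{aaa}\equiv0.\tag{6}$$

Put $r(T)=T\,\partial_su/\partial_au=1-\tfrac12G_aT+O(T^2)$, and

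$$b=\frac{r(\tau)-r(2\tau)}{\tau}=\tfrac12G_a+O(\tau),\qquad c=2r(\tau)-r(2\tau)=1+O(\tau^2).$$

Write $V=\xi\,\partial_s+\chi\,\partial_a$. Equation (3) with $j=0$ gives $W=w\,\partial_a$. For $j=1,2$ it reads $\xi\,r(j\tau)+j\tau\chi=\tau w$. Solving these two equations gives

$$V=\xi V_0,\qquad V_0=\partial_s+b\,\partial_a,\qquad \tau W=c\,\xi\,\partial_a.$$

In particular $\xi\not\equiv0$.

The fields $A'=A-\xi V_0$ and $B''=\tau B'=\tau\partial_\tau-c\xi\,\partial_a$ commute. Applying their commutator to $s$ gives $B''\xi=-c\xi$, or

$$\tau\xi_\tau+c\xi=c\,\xi\,\xi_a.\tag{7}$$

Applying it to $a$ gives $A'(c\xi)+B''(G-b\xi)=0$. With (7), this becomes $A'\xi=\xi(\alpha+\gamma\xi)$, where

$$\alpha=G_a-b+\frac{\tau b_\tau-Ac}{c}=\tfrac12G_a+O(\tau),\qquad \gamma=\frac{V_0c}{c}-b_a=-\tfrac12G_{aa}+O(\tau).$$

Applying it to $\log|\xi|$ gives $-A'c=B''(\alpha+\gamma\xi)$. Expanded, this is

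$$c\gamma_a\,\xi^2+\big(V_0c+c\alpha_a+c\gamma-\tau\gamma_\tau\big)\,\xi-\big(Ac+\tau\alpha_\tau\big)=0.\tag{8}$$

At $\tau=0$, the three coefficients in (8) equal $-\tfrac12G_{aaa}$, $0$ and $0$.

The function $\xi$ is defined only for $\tau\in I$, so we pass to $\tau=0$ algebraically. Let $\mathbb F$ and $\mathbb K$ be the fields of quotients of analytic functions on $L\times\mathbb R$ and on $L$, respectively. The coefficients of (7) and (8) lie in $\mathbb F$. Expansion at $\tau=0$ embeds $\mathbb F$ in $\mathbb K((\tau))$.

Suppose $G_{aaa}\not\equiv0$. Then (8) makes $\xi$ algebraic over $\mathbb F$. The embedding therefore extends to an embedding of $\mathbb F(\xi)$ in the algebraically closed field of Puiseux series over $\overline{\mathbb K}$. It commutes with $\partial_a$ and $\partial_\tau$, because derivations extend uniquely to algebraic extensions in characteristic zero.

Thus a series $\xi=\xi_0\tau^\theta+\cdots$ with $\xi_0\ne0$ satisfies (7) and (8). If $\theta\le0$, the first term of (8) has strictly lower order than the other two, which is impossible. If $\theta>0$, the left side of (7) starts with $(\theta+1)\xi_0\tau^\theta$, while the right side has order at least $2\theta$. This is also impossible, and (6) follows.

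**Step 5. Equation (6) contradicts hyperbolicity.** By (6), on $L$ we have

$$G=G_0(s)+G_1(s)a+G_2(s)a^2.$$

By Fubini's theorem, there are a value $s_0$ and a compact set $Z$ of positive length such that $(s_0,z)\in L$ is good for every $z\in Z$. Put

$$S(T,z)=u((s_0,z),T),\qquad \Delta=S_TS_{Tz}-S_{TT}S_z.$$

Here $\Delta$ is the Jacobian of $(T,z)\mapsto(S,S_T)$, and $\Delta(0,z)=z\ne0$. We will show that $\Delta(\cdot,z)$ is tempered for almost every $z\in Z$.

Near $T=0$, the field $\partial_a$ equals $E=(S_T\partial_z-S_z\partial_T)/\Delta$. For all $T$, define the meromorphic functions

$$H_2=\tfrac12E^2S_{TT},\qquad H_1=ES_{TT}-2H_2S_T,\qquad H_0=S_{TT}-H_1S_T-H_2S_T^2.$$

Near $T=0$ we have $H_i=G_i(S)$. The denominators are powers of $\Delta$, and $\Delta(\cdot,z)\not\equiv0$. So for each $z$, the map $T\mapsto(S,H_0,H_1,H_2)$ is an analytic curve in $\mathbb R\times(\mathbb{RP}^1)^3$ with nonconstant first coordinate.

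Let $\Gamma$ be the space of real-analytic branches in this manifold on which the first coordinate $s$ is nonconstant. A branch is a germ with a primitive Puiseux parametrization, taken up to analytic change of parameter. Every nonconstant analytic germ factors through a unique branch. These parametrizations are charts that make $\Gamma$ a one-dimensional manifold. It is Hausdorff because a branch is determined by either of its halves.

Give each component of $\Gamma$ the length metric $|ds|$. A ball of radius $R$ then has total length at most $2R$. Our curves lift to paths $\kappa_z(T)$ in $\Gamma$. They all start at the same point, namely the germ at $s_0$ of the graph of $(G_0,G_1,G_2)$. For $z\in Z$ their speed is at most $C$, by (4). Hence, for $|T|\le R$, they all stay in one set of length at most $2CR$.

Now consider two points $(T,z)$ and $(T',z')$ of $\mathbb R\times Z$ at which $\Delta S_T\ne0$ and the pair $(\kappa,S_T)$ takes the same value. Their common branch is a graph over $s$. Near these times, both signals therefore solve the same analytic equation

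$$s''=H_0(s)+H_1(s)s'+H_2(s)s'^2$$

with the same initial data. Hence $S(T+\cdot,z)\equiv S(T'+\cdot,z')$.

If $T=T'$, this gives $z=z'$. Otherwise it gives $S(T-T',z)=s_0$. Since $S_T\ne0$ near $\{0\}\times Z$, this requires $|T-T'|\ge\epsilon$ for a fixed $\epsilon>0$. So, for $R\ge1$, the pair $(\kappa,S_T)$ takes each value at $O(R)$ such points of $[-R,R]\times Z$.

The area formula for the map $(S,S_T)$ now gives

$$\int_Z\int_{-R}^{R}|\Delta|\,dT\,dz\le O(R)\cdot2CR\cdot2C=O(R^2).$$

Thus $|\Delta|(1+|T|)^{-3}$ is integrable on $\mathbb R\times Z$, and $\Delta(\cdot,z)$ is tempered for almost every $z\in Z$. By Lemma 4 for $\eta_2$, it vanishes identically for such $z$. This contradicts $\Delta(0,z)\ne0$, and proves (2) and Theorem 1. ∎

## 3. Other methods

The usual prescriptions for the delay are the first zero of the autocorrelation and the first minimum of the mutual information [9]. Neither comes with a proof that the reconstruction is faithful.

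The prescription of [1] rests on the expectation that a correct reconstruction has constant pointwise dimension. Theorem 2 establishes this constancy for all but countably many delays. It follows that the ideal function $f$ cannot single out a delay, although its estimates at finite resolution may vary. Nor does $f=0$ certify faithfulness. Already for $m=1$, the law of a nonconstant analytic signal is absolutely continuous, so its pointwise dimension is almost everywhere $1$.

The rigorous results closest to ours differ in what must be generic.

| Result | Generic object | Samples | Conclusion |
|---|---|---|---|
| Sauer, Yorke, Casdagli [10] | observable | $m>2\dim_{\rm box}$ | injective on the attractor |
| Barański, Gutman, Śpiewak [4] | observable | $m>\dim_H\mu$ | almost surely injective |
| Navarrete, Viswanath [11] | dynamics | $m\ge4n+2$ | embedding |
| Sontag [7] | all sampling times, independently | $m=2n+1$ | signal determined |
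| Theorem 1 | the single number $\tau$ | $m\ge\max(n,2d)$; $m\ge3$ if $n=3$, $d=2$ | signal almost surely determined |

The results of [4, 10] also carry conditions on periodic points. Kukavica and Robinson [8] treat attractors of partial differential equations, again with freely chosen sampling points. Preservation of dimension under typical maps goes back to Sauer and Yorke [12].

Most recently, Śpiewak proved regularity of almost sure reconstructions [13] and showed that the false nearest neighbours algorithm returns at most three for the Lorenz system [14]. Both results hold for a prevalent observable, obtained by a random polynomial perturbation. They therefore do not decide the question for a coordinate function. We know of no earlier general bound in terms of dimension alone when the flow and observable are fixed and the delays are equally spaced.

Equal spacing creates obstructions that independent sampling times do not have. The following examples, whose measures are neither ergodic nor hyperbolic, show that Theorem 1 fails for general invariant measures.

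- Take $\dot\theta=v$, $\dot v=0$ and $h=\cos\theta$, with the uniform measure on $S^1\times[0,1]$. For $\tau>2\pi$, the states $(\theta,v)$ and $(\theta,v+2\pi/\tau)$ give identical samples, so no $m$ is faithful. Step 3 excludes this kind of aliasing.
- Take $\ddot x=-x$ and $h=\sin x$, with the uniform measure on a large disc. Adding $2\pi\sin(\tau-T)/\sin\tau$ to a solution changes its values at $0,\tau,2\tau$ by $2\pi,0,-2\pi$. So $m=3$ fails on an interval of delays, although $n=d=2$. Steps 4 and 5 exclude this kind of coincidence.

## 4. Embedding dimension

In three dimensions, Theorem 1 reaches the bound that [4] gives for prevalent observables.

**Corollary.** *Let $n=3$, and let $\mu$ be hyperbolic and singular with respect to volume. For every analytic observable and every $m>\dim_H\mu$, the pair $(m,\tau)$ is faithful for almost every $\tau$. The value $m=3$ always suffices.*

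*Proof.* Singularity gives $d\le2$. Parts (b) and (c) of Theorem 1 then cover every $m>d$, the case $d=0$ being trivial. ∎

We apply this to the Lorenz system with positive parameters,

$$\dot x_1=\sigma(x_2-x_1),\qquad \dot x_2=x_1(\rho-x_3)-x_2,\qquad \dot x_3=x_1x_2-\beta x_3,$$

observed through $h=x_1$, as in [1].

**Theorem 3.** *Let $\mu$ be any ergodic measure of positive entropy for the Lorenz system. For almost every $\tau$, the map $\Phi_{3,\tau}$ is injective on a set of full measure and preserves the pointwise dimensions of $\mu$. For the natural measure at $(\sigma,\rho,\beta)=(10,28,8/3)$ and almost every $\tau$, the map $\Phi_{2,\tau}$ is not injective on any set of full measure. The least faithful embedding dimension is then exactly three.*

*Proof.* The cubic terms cancel in $\frac{d}{dt}|x|^2$, so the flow is defined for all times. Every invariant probability measure is carried by the compact global attractor. This set has zero volume, because the divergence is $-(\sigma+1+\beta)$. By Ruelle's inequality for the flow and its inverse, positive entropy gives one positive and one negative exponent. Hence $\mu$ is hyperbolic and the Corollary applies.

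Where $x_1\ne0$, the triple $(x_1,\dot x_1,\ddot x_1)$ determines the state, and its Jacobian is $-\sigma^2x_1\ne0$. A signal that is not identically zero has isolated zeros. The zero signal occurs only on the $x_3$-axis, whose only recurrent point is the origin. So $\mu\{x_1=0\}=0$. Faithfulness therefore gives injectivity, and the last hypothesis of Theorem 2 holds. This proves the first assertion.

At the classical parameters, Tucker [15] proved that there is a singular-hyperbolic attractor. Its natural measure is ergodic, has positive entropy, and has absolutely continuous conditional measures on two-dimensional centre-unstable discs [16].

No single disc has positive mass. Indeed, positive entropy makes the conditional measures on stable manifolds non-atomic [17]. By transversality, the typical points of a disc meet each stable manifold in a countable set. Every set of full measure consequently meets uncountably many disjoint discs in sets of positive area.

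By Lemma 1 and Fubini's theorem, for almost every $\tau$ the derivative of $\Phi_{2,\tau}$ is injective on the centre-unstable plane at almost every point. Given a set of full measure, discard the points where this fails. Uncountably many disjoint pieces of what remains have images of positive area in $\mathbb R^2$. These images cannot be pairwise disjoint, so $\Phi_{2,\tau}$ is not injective on the set. ∎

## 5. Summary

For a given analytic flow, a given analytic observable and a hyperbolic ergodic measure, almost every time delay yields a faithful reconstruction once $m\ge\max(n,2d)$. For singular measures in three dimensions, three coordinates suffice. For the first coordinate of the Lorenz attractor, three is optimal, and it replaces the numerical value five of [1]. The dimension deviation function vanishes outside a countable set of delays whenever $m\ge n$.

These results concern noise-free signals, and they do not rank the valid delays by their performance on short or noisy records. They do not cover infinite-dimensional systems such as the Mackey–Glass equation. We do not know whether $m>\dim_H\mu$ suffices for every analytic observable in higher dimensions, or whether hyperbolicity can be dropped for ergodic measures.
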